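\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator*{\Argmin}{Argmin}
\def\Risk{{\mathrm{Risk}}}\def\Opt{{\mathrm{Opt}}}\def\Fro{{\mathrm{Fro}}}\def\poly{{\mathrm{poly}}}
\def\bR{{\mathbf R}}\def\bS{{\mathbf S}}\def\bE{{\mathbf E}}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cE{{\cal E}}\def\cG{{\cal G}}\def\cL{{\cal L}}
\def\cN{{\cal N}}\def\cP{{\cal P}}\def\cQ{{\cal Q}}\def\cS{{\cal S}}\def\cT{{\cal T}}
\def\cU{{\cal U}}\def\cW{{\cal W}}\def\cX{{\cal X}}\def\SG{{\cal SG}}
\def\mP{{\mathfrak p}}\def\mn{{\mathfrak n}}\def\mr{{\mathfrak r}}
\def\wh{\widehat}\def\ov{\overline}\def\half{\tfrac12}
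\def\qed{\hfill$\square$\par\smallskip}

\title{On Near-Optimal Recovery of Signals\\ under Uncertainty in the Observation Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study linear inverse problems whose observation matrix is subject to a random or a bounded perturbation. Bekri, Juditsky and Nemirovski \cite{BJN} bounded the risk of polyhedral estimates in this model, and minimized their bound up to a logarithmic factor when the signal set and the uncertainty set are ellipsoids. For arbitrary ellitopes and spectratopes, we construct an efficiently computable polyhedral estimate with a random contrast matrix whose risk is at most 8 times the minimum of that bound. The original problem of optimizing a deterministic contrast is shown to be hard already for a box. We then turn to the minimax risk. Given $N\gtrsim m$ observations in $\bR^m$ with nondegenerate random perturbations of unknown distribution, an efficiently computable two-stage estimate is minimax optimal up to the square root of a logarithm, with no assumptions on the matrices of the model. Under complexity assumptions, no such estimate exists if the perturbation is deterministic, degenerate, or of known distribution, or if $N$ is as small as $m^{1-\tau}$.
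\\~\\{\em 2020 Mathematics Subject Classification:} 62G05, 62C20, 90C22, 68Q17
\\{\em Keywords:} linear inverse problems, matrix uncertainty, polyhedral estimate, minimax risk
\end{abstract}

\section{Introduction}
We want to recover the image $Bx\in\bR^\nu$ of an unknown signal $x$ from a given convex compact set $\cX\subset\bR^n$, having observed
\begin{equation}\label{obs}
\omega=A[\eta]x+\xi\in\bR^m,\qquad A[\eta]=A+{\sum}_{\alpha=1}^q\eta_\alpha A_\alpha .
\end{equation}
The matrices $A,A_\alpha,B$ are known and arbitrary, and $\xi$ is random noise. The perturbation $\eta\in\bR^q$ is either random, or is an unknown point of a given set $\cU$.

The case $A_\alpha=0$ is well understood within the operational approach going back to Donoho \cite{Don}, in which convex optimization delivers both an estimate and its risk. Two families of estimates, each parameterized by a {\em contrast matrix} $H$, are used there:
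\begin{itemize}
\item {\sl linear estimates} $\omega\mapsto H^T\omega$;
\item {\sl polyhedral estimates}
\begin{equation}\label{poly}
\wh w^H(\omega)=B\wh x,\qquad \wh x\in\Argmin_{u\in\cX}\|H^T(\omega-Au)\|_\infty .
\end{equation}
\end{itemize}
For Gaussian noise and signal sets which are ellitopes or spectratopes (see Section \ref{sec:prel}), both families contain efficiently computable estimates that are minimax optimal up to logarithmic factors \cite{JN18,JN20,PUP}.

Bekri, Juditsky and Nemirovski \cite{BJN}, building on \cite{JKN}, extended both constructions to model (\ref{obs}). For polyhedral estimates they derived a computable risk bound $\mP_+[H]$ and posed the nonconvex {\em synthesis problem} of minimizing it over admissible contrasts. They solved this problem within the factor $2\sqrt{\ln(4m(m+n+q+1))}$ when $\cX$ is an ellipsoid and, for bounded perturbations, $\cU$ is one as well. General ellitopes were left open. The related designs in \cite{JN24,BJN25} need the set of admissible contrast columns to be an ellitope, and do not apply here. Furthermore, the estimates of \cite{BJN} are only ``presumably good'': they are not compared with the minimax risk. The minimax results for noisy operators known to us, such as \cite{EK,HR}, rely on a special structure of the operator and of the signal set.

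\paragraph{Our contributions} concern both questions.
\begin{itemize}
\item[A.] For all ellitopes and spectratopes $\cX$ and $\cU$, and for both kinds of perturbation, we build an efficiently computable polyhedral estimate whose risk is at most 8 times the optimal value of the synthesis problem (Theorems \ref{th:rand} and \ref{th:bnd}). Its contrast matrix is drawn at random. A deterministic least squares version achieves the factor $\sqrt3$. Going beyond the deterministic admissible contrasts of \cite{BJN} is unavoidable: using a recent theorem of Bhattiprolu \cite{Bh}, we show that they cannot be optimized within a polylogarithmic factor even when $\cX$ is a box and $q=1$ (Proposition \ref{pr:hard}).
\item[B.] For $N\gtrsim m$ repeated observations with nondegenerate random perturbations, we build an efficiently computable estimate which is minimax optimal up to the square root of a logarithm (Theorem \ref{th:minimax}). This holds for all $A,A_\alpha,B$ and all ellitopes and spectratopes. Linear estimates can be worse by an unbounded factor.
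\item[C.] We show that the hypotheses in B are needed. Efficient near-minimax estimation would imply NP\,=\,RP if the perturbation were allowed to be degenerate or deterministic, or if its distribution were known. With $N\approx m^{1-\tau}$ observations, it would solve random subset sum problems (Theorem \ref{th:lim} and Proposition \ref{pr:bnd}).
\end{itemize}
Proofs are given in the appendix.

\paragraph{Notation and assumptions.}
As in \cite{BJN}, errors are measured in the norm $\|w\|=\max_{\ell\le L}\|R_\ell^{1/2}w\|_2$ with given $R_\ell\succeq0$, $\sum_\ell R_\ell\succ0$. We write $\upsilon\sim\SG(0,V)$ if $\bE e^{h^T\upsilon}\le e^{h^TVh/2}$ for all $h$, and we assume that $\xi\sim\SG(0,\sigma^2I_m)$ with known $\sigma>0$. We put
\[
B_\ell=R_\ell^{1/2}B,\quad M[x]=[A_1x,...,A_qx],\quad \Sigma[x]=M[x]M[x]^T+\sigma^2I_m,\quad \cA[h]=[h^TA_1;...;h^TA_q],
\]
so that the total noise is $\zeta=\omega-Ax=M[x]\eta+\xi$. The support function of a set $\cT$ is $\phi_\cT$, the spectral norm is $\|\cdot\|_{2,2}$, and $C,C_1$ are absolute constants; the value of $C$ may change from line to line.

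\section{Random perturbations}
For $0\le\gamma\le\half$, let $\cP_\gamma$ be the family of distributions of $(\eta,\xi)$ such that
\[
\eta\sim\SG(0,I_q),\qquad \xi\sim\SG(0,\sigma^2I_m),\qquad \bE\{\eta\eta^T\}\succeq\gamma^2I_q .
\]
The family considered in \cite{BJN} is $\cP_0$. As there, $\eta$ and $\xi$ may be dependent. The {\em $\epsilon$-risk} $\Risk_\epsilon[\wh w|\cX,\cP]$ of an estimate is the smallest $\rho$ such that $\Prob\{\|\wh w-Bx\|>\rho\}\le\epsilon$ for every $x\in\cX$ and every distribution from $\cP$. For a randomized estimate, the probability includes its own randomness. The {\em minimax risk} $\Risk^*_\epsilon[\cX,\cP]$ is the infimum of $\epsilon$-risks over all estimates.

\subsection{Preliminaries: ellitopes and spectratopes}\label{sec:prel}
Our signal sets have the form
\begin{equation}\label{X}
\cX=\{x:\,xx^T\in\cQ\},\qquad \cQ=\{Q\in\bS^n_+:\ \exists t\in\cT:\ T_k[Q]\preceq t_kI_{d_k},\ k\le K\}.
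\end{equation}
Here $\cT\subset\bR^K_+$ is a computationally tractable convex compact set with nonempty interior, and $0\le t'\le t\in\cT$ implies $t'\in\cT$. The linear maps $T_k[\cdot]$ satisfy $\sum_k\Tr T_k[xx^T]>0$ for $x\ne0$, and are of one of two types \cite{PUP}:
\begin{itemize}
\item $T_k[Q]=\Tr(T_kQ)$ with $T_k\succeq0$ and $d_k=1$, in which case $\cX$ is a {\em basic ellitope};
\item $T_k[Q]=\sum_{i,j}Q_{ij}T^{ik}T^{jk}$ with $T^{ik}\in\bS^{d_k}$, in which case $\cX$ is a {\em basic spectratope}.
\end{itemize}
We put $D=\sum_kd_k$. General ellitopes and spectratopes are linear images of basic ones. They are covered too, since the linear map can be absorbed in $A,A_\alpha,B$. By conic duality, the usual semidefinite upper bound on $\max_{x\in\cX}x^TVx$ is
\begin{equation}\label{Phi}
\Phi(V):=\max_{Q\in\cQ}\Tr(VQ)=\min_{\Lambda_k\succeq0}\Big\{\phi_\cT([\Tr\Lambda_1;...;\Tr\Lambda_K]):\ V\preceq{\sum}_kT_k^*[\Lambda_k]\Big\},
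\end{equation}
where $T_k^*$ is the adjoint map. Note that $\Phi\ge0$.

\subsection{Design of the polyhedral estimate}\label{sec:poly}
\subsubsection{The synthesis problem}
Fix $\epsilon\in(0,1)$ and let $\chi_J=2\sqrt{2\ln(2J/\epsilon)}$. Following \cite[Section 2.2]{BJN}, call a matrix $H\in\bR^{m\times J}$, $J\ge L$, {\em admissible} if each of its columns $h$ satisfies
\begin{equation}\label{adm}
\sigma^2\|h\|_2^2\le\chi_J^{-2},\qquad \Phi(\cA[h]^T\cA[h])\le\chi_J^{-2}.
\end{equation}
For such $H$, the $\epsilon$-risk of (\ref{poly}) does not exceed
\begin{equation}\label{pplus}
\mP_+[H]=2\max_{\ell\le L}\,\min_{\upsilon\in\bR^J_+}\Big[{\sum}_j\upsilon_j+\Phi\big(B_\ell^TB_\ell-A^TH\Diag\{\upsilon\}H^TA\big)\Big]^{1/2}.
\end{equation}
This is the bound of \cite[Proposition 2.3]{BJN} after taking Schur complements and eliminating the scalar multipliers. (There, each $\ell$ uses only its own block of columns, which can only increase the bound.) The synthesis problem is
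\[
\mP_J=\inf\big\{\mP_+[H]:\ H\in\bR^{m\times J}\ \hbox{is admissible}\big\}.
\]
The approach of \cite{BJN} is to approximate the convex hull of the matrices $hh^T$ with $h$ satisfying (\ref{adm}). Neither this nor any other approach can produce near-optimal admissible contrasts for all ellitopes.

\begin{proposition}\label{pr:hard}
Assume that NP is not contained in randomized quasi-polynomial time, and let $\tau>0$. Then no polynomial time algorithm approximates $\mP_m$, or finds an admissible $H\in\bR^{m\times m}$ which is optimal, within the factor $2^{\log^{1-\tau}n}$. This is so even if $q=1$, $\sigma=1$, $\epsilon=1/8$, $\|\cdot\|=\|\cdot\|_2$, and $\cX$ is the unit box.
\end{proposition}

\subsubsection{Random contrasts}\label{sec:constr}
Condition (\ref{adm}) requires each column to be good for all signals at once. For a risk bound, it is enough that random columns be good for each signal with high probability, and this depends only on their covariance. For $\Theta\in\bS^m_+$ put
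\begin{equation}\label{nrand}
\mn(\Theta)=6\ln(4L/\epsilon)\Big[\sigma^2\Tr\Theta+\Phi\Big({\sum}_\alpha A_\alpha^T\Theta A_\alpha\Big)\Big].
\end{equation}
Given an integer $b\ge1$, we build the contrast as follows.
\begin{enumerate}
\item Find optimal solutions $\Theta_\ell$ to the convex problems
\begin{equation}\label{Opt}
\Opt_\ell^2=\min_{\Theta\succeq0}\big\{\mn(\Theta)+\Phi(B_\ell^TB_\ell-A^T\Theta A)\big\},\qquad \ell\le L.
\end{equation}
Put $\Opt=\max_\ell\Opt_\ell$ and $F_\ell=[\Theta_\ell/\mn(\Theta_\ell)]^{1/2}$, with $F_\ell=0$ if $\Theta_\ell=0$.
\item Take a set $\cE$ of at most $5^b$ unit vectors in $\bR^b$ such that $\max_{e\in\cE}e^Tv\ge\half\|v\|_2$ for all $v$.\footnote{Obtain a $\half$-net of the sphere from a grid, and extract a maximal $\half$-separated subset. This takes $2^{O(b)}$ operations and gives a $1$-net with at most $5^b$ points.}
\item Draw, independently of the observation, a uniformly distributed isometric embedding $[U_1;...;U_m]$ of $\bR^m$ into $\bR^{mb}$, with blocks $U_i\in\bR^{b\times m}$. Let $G$ have the columns $2\sqrt m\,U_i^Te$, $i\le m$, $e\in\cE$, and set $H=[F_1G,...,F_LG]$.
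\end{enumerate}
The map $G^T$ is an asymmetric embedding of $\ell_2$ into $\ell_\infty$, an idea due to Indyk \cite{Indyk}: it contracts no vector, and is unlikely to expand a given one by much. Dropping it gives the deterministic estimate
\[
\wh w_{\rm ls}(\omega)=B\wh x,\qquad \wh x\in\Argmin_{u\in\cX}\max_{\ell\le L}\|F_\ell(\omega-Au)\|_2 .
\]

\begin{theorem}\label{th:rand}
Let $\cX$ be given by {\rm(\ref{X})}, and let $\vartheta^2=8[\ln5+b^{-1}\ln(4mL/\epsilon)]$. Then
\[
\Risk_\epsilon[\wh w^H|\cX,\cP_0]\le2\vartheta\,\Opt,\qquad \Risk_\epsilon[\wh w_{\rm ls}|\cX,\cP_0]\le2\,\Opt,\qquad 2\,\Opt\le\sqrt3\,\inf_{J\ge L}\mP_J .
\]
In particular, for $b=\lceil\ln(4mL/\epsilon)\rceil$ the matrix $H$ has $\poly(m,L,1/\epsilon)$ columns and
\[
\Risk_\epsilon[\wh w^H|\cX,\cP_0]\le 8\inf_{J\ge L}\mP_J .
\]
\end{theorem}

\paragraph{Remarks.} With $b=1$ there are only $mL$ columns up to sign, and the factor is $C\sqrt{\ln(4mL/\epsilon)}$.

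The new bound can be much smaller than $\mP_J$ even for a ball. Let $x=[u;v]$ range over the unit ball of $\bR^{2m}$, and let $\omega=\sqrt m\,u+\eta v+\xi$, $Bx=\sqrt m\,u$, $\sigma^2=1/m$, $\|\cdot\|=\|\cdot\|_2$. The choice $\Theta=I_m$ gives $\Opt^2\le12\ln(4/\epsilon)$. Admissible columns have $\|h\|_2\le1$, so that $Q=\Diag\{I_m/m,0\}$ in (\ref{Phi}) gives $\mP_J\ge2\sqrt m$ for all $J$.

Problem (\ref{Opt}) is closely related to the design of linear estimates, as is known in the absence of uncertainty \cite{PUP}. Substituting $\Theta=2HR_\ell H^T$ with $H\in\bR^{m\times\nu}$ shows that $\Opt$ is also at most a constant times the risk bound of \cite[Proposition 2.1]{BJN}.

\subsection{Design of a near-minimax estimate}\label{sec:mm}
Consider now the repeated observations of \cite[Section 2.1.3]{BJN},
\[
\omega_k=A[\eta_k]x+\xi_k,\qquad k=1,...,N,
\]
with i.i.d.\ pairs $(\eta_k,\xi_k)$. All the bounds above treat $M[x]\eta$ as pure noise, although it carries information about $x$. Matching its covariance leads to quadratic equations in $x$. We keep only their convex half, the inequality $M[x]M[x]^T\preceq\wh\Sigma$, where $\wh\Sigma$ is an inflated sample covariance. This inequality confines $x$ to a spectratope. It may be viewed as a stable version of the subspace method of blind identification \cite{MDCM}. We will see that, from the minimax viewpoint, almost nothing is lost by ignoring the other half.

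Let $\lambda=\ln(8L(D+m+q)/\epsilon)$. For $\Sigma\succ0$ define
\begin{align}
\cQ_\Sigma&=\Big\{Q\in\cQ:\ {\sum}_\alpha A_\alpha QA_\alpha^T\preceq\Sigma,\ \ \big[\Tr(A_\alpha^T\Sigma^{-1}A_{\alpha'}Q)\big]_{\alpha,\alpha'\le q}\preceq I_q\Big\},\nonumber\\
\Psi_\ell(H,Q)&=\Tr\big((B_\ell-H^TA)Q(B_\ell-H^TA)^T\big)+\lambda N^{-1}\Tr(H^T\Sigma H),\nonumber\\
\mr^2(\Sigma)&=\max_{\ell\le L}\ \min_{H\in\bR^{m\times\nu}}\ \max_{Q\in\cQ_\Sigma}\Psi_\ell(H,Q).\label{r}
\end{align}
Computing $\mr(\Sigma)$ amounts to solving $L$ explicit convex-concave saddle point problems. Given $\gamma\in(0,\half]$, the estimate $\wh w_*$ is built as follows.
\begin{enumerate}
\item With $N_1=\lfloor N/3\rfloor$ and $\beta=C_1(1+m/N)$, compute
\[
S=\frac1{N_1}\sum_{k=1}^{N_1}(\omega_{2k}-\omega_{2k-1})(\omega_{2k}-\omega_{2k-1})^T,\qquad \wh\Sigma=\gamma^{-2}\big(2S+3\beta\sigma^2I_m\big).
\]
\item Find the minimizers $H_\ell$, $\ell\le L$, in (\ref{r}) with $\Sigma=\wh\Sigma$.
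\item Let $\ov\omega$ be the mean of the remaining $N-2N_1$ observations. Set $\wh w_*=B\wh x$, where $\wh x$ minimizes $\max_\ell\|B_\ell u-H_\ell^T\ov\omega\|_2$ over $u\in\cX$.
\end{enumerate}
Let $\cG$ be the set of Gaussian distributions in $\cP_{1/2}$.

\begin{theorem}\label{th:minimax}
For suitable absolute constants $C,C_1$, the following holds for all $A,A_\alpha,B$, all $\cX$ as in {\rm(\ref{X})}, $\gamma\in(0,\half]$ and $\epsilon\le1/8$.
\begin{itemize}
\item[\rm(i)] Let $N\ge C\gamma^{-4}(\min[q,m]+\ln(1/\epsilon))$. For every $x\in\cX$ and every distribution from $\cP_\gamma$, with probability at least $1-\epsilon$,
\[
\|\wh w_*-Bx\|\le9\,\mr(\wh\Sigma)\le C\gamma^{-1}\sqrt{1+m/N}\;\mr(\Sigma[x]).
\]
\item[\rm(ii)] For every $N\ge1$ and $x\in\cX$ one has $\mr(\Sigma[x])\le21\sqrt\lambda\;\Risk^*_\epsilon[\half(x+\cX),\cG]$.
\end{itemize}
Consequently, if $N\ge C\gamma^{-4}(m+\ln(1/\epsilon))$ and $\cG\subset\cP\subset\cP_\gamma$, then
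\[
\Risk_\epsilon[\wh w_*|\cX,\cP]\le C\gamma^{-1}\sqrt{\ln\big(8L(D+m+q)/\epsilon\big)}\;\Risk^*_\epsilon[\cX,\cP].
\]
\end{theorem}

Note that the confidence radius $9\mr(\wh\Sigma)$ is computed from the data. The lower bound rests on a simple fact: on a fixed fraction of the spectratope $\{y:yy^T\in\cQ_{\Sigma[x]}\}$, the effect of a change of the signal on the covariance of $\omega$ can be cancelled exactly by adjusting the joint covariance of $(\eta,\xi)$.

\paragraph{Example.} Let $\cX$ be the unit disc in $\bR^2$, $\|\cdot\|=\|\cdot\|_2$, $A=B=I_2$, $q=1$, and let $A_1$ be the rotation by $\pi/2$. By symmetry, we may take $x$ proportional to the first basis vector $e_1$. Then $Q_{22}\le\sigma^2$ on $\cQ_{\Sigma[x]}$, and $H=e_1e_1^T$ gives $\mr^2(\Sigma[x])\le\sigma^2(1+\lambda/N)$. So the risk of $\wh w_*$ is $O(\sigma/\gamma)$. Now take any linear estimate $\sum_kH_k\omega_k$, and let $\eta\sim\cN(0,1)$, $\xi=0$. Its mean square errors at $e_1$ and $e_2$ add up to $\|\sum_kH_k-I_2\|_\Fro^2+\sum_k\|H_k\|_\Fro^2\ge2/(N+1)$. By (\ref{PZ}) below, its $\epsilon$-risk is at least $1/(2\sqrt{N+1})$, however small $\sigma$ is.

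\subsection{Limits of efficient estimation}\label{sec:lim}
Theorem \ref{th:minimax} has three hypotheses: the perturbation is nondegenerate, its distribution is not known exactly, and $N$ is at least of the order of the dimension. We now show that none of them can be dropped.

Call an estimate {\em efficient} if it is computed by a randomized algorithm which receives the rational data of the problem, reads as many digits of the observations as it likes, and runs in time polynomial in $N$ and in the length of the data. A {\em hard family} is a collection of instances with a size parameter $p$ and data length $\poly(p)$, in which $\cX$ is the unit box, $B$ extracts some coordinates, $\|\cdot\|=\|\cdot\|_\infty$ and $\epsilon=1/8$, such that no efficient estimate has $\epsilon$-risk at most $1/10$ on all of the instances.

One of our statements uses the standard conjecture that random subset sum problems of constant density are hard \cite{IN}. (Lattice reduction is known to succeed when the weights have about $p^2$ bits \cite{Frieze}.)
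\begin{quote}
{\bf (SS)} Let $n_1,...,n_p$ be uniform on $\{0,...,2^{23p}-1\}$ and $\varepsilon$ uniform on $\{\pm1\}^p$, all independent. No randomized polynomial time algorithm recovers $\varepsilon$ from $n_1,...,n_p$ and $\sum_i\varepsilon_in_i$ with probability at least $1/2$ for all large $p$.
\end{quote}

\begin{theorem}\label{th:lim}
Fix an integer $r\ge0$ and let $N=p^r$. In each of the following cases there is a hard family whose minimax risk obeys the stated bound for all large $p$.
\begin{itemize}
\item[\rm(i)] {\em (Degenerate perturbations.)} ${\rm NP}\ne{\rm RP}$, $\cP=\cP_0$; here $m,n,q=O(p^3)$ and $\Risk^*_\epsilon\le2^{-p}$. For $N=1$ one may also take $\cP=\cP_{1/2}$.
\item[\rm(ii)] {\em (Known distribution.)} ${\rm NP}\ne{\rm RP}$, $r\ge12$, $\cP=\{\cN(0,I_q)\otimes\cN(0,\sigma^2I_m)\}$; here $m,n,q=O(p^3)$ and $\Risk^*_\epsilon\le N^{-1/5}$.
\item[\rm(iii)] {\em (Short samples.)} {\rm(SS)} holds, $\cP=\cG$; here $m,n,q=O(pN)$ and $\Risk^*_\epsilon\le2^{-p}$.
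\end{itemize}
\end{theorem}

Since $r$ is arbitrary, in each case efficient estimates miss the minimax risk by more than any fixed power of the dimensions. By (iii), the threshold $\min[q,m]$ in Theorem \ref{th:minimax}(i) cannot be lowered to $m^{1-\tau}$ for any $\tau>0$. We do not know whether the factor $\sqrt{1+m/N}$ is needed in the intermediate range $q\ll N\ll m$. For an earlier gap between efficient and minimax estimation under a worst-case assumption, in sparse regression, see \cite{ZWJ}.

\section{Uncertain-but-bounded perturbations}\label{sec:bnd}
We return to a single observation. Now $\eta$ is an unknown point of a basic ellitope or spectratope
\[
\cU=\{\eta\in\bR^q:\ \exists s\in\cS:\ S_i[\eta\eta^T]\preceq s_iI,\ i\le K'\},
\]
and the $\epsilon$-risk $\Risk_\epsilon[\wh w|\cX,\cU]$ is uniform over $x\in\cX$, $\eta\in\cU$ and $\xi\sim\SG(0,\sigma^2I_m)$. Let $\Phi_\cU$ be the analog of (\ref{Phi}) for $\cU$. In \cite[Section 3.2]{BJN}, the risk bound is still (\ref{pplus}), while (\ref{adm}) is replaced with
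\begin{equation}\label{admb}
\sigma^2\|h\|_2^2\le\chi_J^{-2},\qquad \exists S,T:\ \ \begin{bmatrix}S&\cA[h]\\ \cA[h]^T&T\end{bmatrix}\succeq0,\quad \Phi_\cU(S)+\Phi(T)\le1 .
\end{equation}
In this section, admissibility and $\mP_J$ refer to (\ref{admb}).

\subsection{Design of the polyhedral estimate}
Put $\ov A=[A_1,...,A_q]$, so that $M[x]\eta=\ov A(\eta\otimes x)$. To follow Section \ref{sec:constr}, we have to bound the biquadratic form $(\eta\otimes x)^T\ov A^T\Theta\ov A(\eta\otimes x)$ on $\cU\times\cX$. No tight computable bound is known for such forms. However, we need tightness only when $\Theta$ has rank one, and for this the partial transposition relaxation (cf.\ \cite{DPS,LNQY}) suffices.

The space $\bS^q\otimes\bS^n$ consists of the symmetric $qn\times qn$ matrices all of whose $n\times n$ blocks are symmetric. Define
\begin{align}
\cW&=\big\{W\in\bS^q\otimes\bS^n:\ W\succeq0,\ \ \exists s\in\cS,\ t^i\in s_i\cT:\ (S_i\otimes T_k)[W]\preceq t^i_kI,\ i\le K',\ k\le K\big\},\nonumber\\
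\mn(\Theta)&=6\ln(4L/\epsilon)\,\sigma^2\Tr\Theta+2\max_{W\in\cW}\Tr(\ov A^T\Theta\ov AW).\label{nbnd}
\end{align}
The constraint $t^i\in s_i\cT$ is convex in $(t^i,s_i)$, so $\cW$ is a computationally tractable convex set.

\begin{theorem}\label{th:bnd}
Let $\cX$ and $\cU$ be ellitopes or spectratopes, and use {\rm(\ref{nbnd})} instead of {\rm(\ref{nrand})} in the construction of Section \ref{sec:constr}. Then all the conclusions of Theorem \ref{th:rand} hold for $\Risk_\epsilon[\,\cdot\,|\cX,\cU]$. In particular, for $b=\lceil\ln(4mL/\epsilon)\rceil$,
\[
\Risk_\epsilon[\wh w^H|\cX,\cU]\le8\inf_{J\ge L}\mP_J,\qquad \Risk_\epsilon[\wh w_{\rm ls}|\cX,\cU]\le\sqrt3\inf_{J\ge L}\mP_J .
\]
\end{theorem}

\subsection{Limits of efficient estimation}
Here the benchmark $\mP_J$ cannot be replaced with the minimax risk.
\begin{proposition}\label{pr:bnd}
If ${\rm NP}\ne{\rm RP}$, there is a hard family in which $\cU$ is the unit Euclidean ball and the minimax risk is at most $2^{-p}$ for all large $p$.
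\end{proposition}

\appendix
\section{Proofs for Section \ref{sec:poly}}
\subsection{Preliminaries: probabilistic inequalities}
We use four standard facts.

\paragraph{1$^o$.} If $\upsilon\sim\SG(0,V)$, $W\succeq0$ and $s>0$, then
\begin{equation}\label{tail}
\Prob\{\upsilon^TW\upsilon>3s\Tr(WV)\}\le\sqrt3\,e^{-s}.
\end{equation}
Indeed, we may assume $\Tr(WV)=1$. For an independent $g\sim\cN(0,I)$, Jensen's inequality gives
\[
\bE e^{\upsilon^TW\upsilon/3}=\bE e^{\sqrt{2/3}\,g^TW^{1/2}\upsilon}\le\bE e^{g^TW^{1/2}VW^{1/2}g/3}\le\bE e^{g_1^2/3}=\sqrt3 .
\]

\paragraph{2$^o$.} A Gaussian vector $g$ with any mean satisfies $\bE\|g\|_2^4\le3(\bE\|g\|_2^2)^2$, by the scalar case and Minkowski's inequality. Unless $g=0$, the Paley--Zygmund inequality yields
\begin{equation}\label{PZ}
\Prob\{\|g\|_2^2>\tfrac14\bE\|g\|_2^2\}\ge3/16 .
\end{equation}

\paragraph{3$^o$.} \cite[Theorem 4.1.1]{Tropp} If $Z$ is a $d\times d'$ matrix with centered jointly Gaussian entries, $\bE ZZ^T\preceq vI$ and $\bE Z^TZ\preceq vI$, then
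\begin{equation}\label{mat}
\Prob\{\|Z\|_{2,2}^2>sv\}\le(d+d')e^{-s/2}.
\end{equation}

\paragraph{4$^o$.} \cite[Remark 5.40]{Ver} If $v_1,...,v_{N_1}\sim\SG(0,I_d)$ are i.i.d., then with probability at least $1-\delta$
\begin{equation}\label{cov}
\Big\|N_1^{-1}{\sum}_kv_kv_k^T-\bE v_1v_1^T\Big\|_{2,2}\le C(\sqrt u+u),\qquad u=(d+\ln(2/\delta))/N_1 .
\end{equation}

\subsection{Proof of Theorem \ref{th:rand}}\label{app:rand}
The function $\mn$ is continuous, convex, positively homogeneous, and positive for $\Theta\ne0$. In particular, the problems (\ref{Opt}) are solvable. Besides this, we use only two properties:
\begin{itemize}
\item[(a)] $\Prob\{\zeta^T\Theta\zeta>\mn(\Theta)\}\le\epsilon/(2L)$ for every $\Theta\succeq0$, every signal and every allowed noise;
\item[(b)] $\mn(hh^T)\le3$ for every column $h$ of an admissible matrix.
\end{itemize}

\paragraph{1$^o$.} By the Cauchy inequality, $\zeta\sim\SG(0,2\Sigma[x])$. Also, $\Tr(\Theta\Sigma[x])\le\sigma^2\Tr\Theta+\Phi(\sum_\alpha A_\alpha^T\Theta A_\alpha)$. So (\ref{tail}) with $s=\ln(4L/\epsilon)$ gives (a). Since $\sum_\alpha A_\alpha^Thh^TA_\alpha=\cA[h]^T\cA[h]$, condition (\ref{adm}) gives $\mn(hh^T)\le12\ln(4L/\epsilon)\chi_J^{-2}$. As $J\ge L$, we have $\chi_J^2\ge4\ln(4L/\epsilon)$, and (b) follows.

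\paragraph{2$^o$.} Let $[h_1,...,h_J]$ be admissible, $\upsilon\ge0$, and $\Theta=\sum_j\upsilon_jh_jh_j^T$. By (b) and sublinearity, $\mn(\Theta)\le3\sum_j\upsilon_j$. Comparing (\ref{Opt}) with (\ref{pplus}) and using $\Phi\ge0$, we get $2\Opt\le\sqrt3\,\mP_J$.

\paragraph{3$^o$.} For every realization of $G$ and every $v\in\bR^m$,
\begin{equation}\label{noncontr}
\|G^Tv\|_\infty\ge\sqrt m\max_i\|U_iv\|_2\ge\|v\|_2 .
\end{equation}
For a fixed unit vector $v$, each $e^TU_iv$ is distributed as a coordinate of a uniform point on the sphere of $\bR^{mb}$, and hence is $\SG(0,1/(mb))$. Therefore
\[
\Prob\{\|G^Tv\|_\infty>\vartheta\}\le2m5^be^{-b\vartheta^2/8}=\epsilon/(2L).
\]
Fix the signal. By (a), $\max_\ell\|F_\ell\zeta\|_2\le1$ with probability at least $1-\epsilon/2$. Since $G$ is independent of $\zeta$, we get $\|H^T\zeta\|_\infty\le\vartheta$ with probability at least $1-\epsilon$.

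On this event, the optimal value in (\ref{poly}) is at most $\vartheta$, so $z=\half(x-\wh x)\in\cX$ satisfies $\|H^TAz\|_\infty\le\vartheta$. By (\ref{noncontr}), $\|F_\ell Az\|_2\le\vartheta$ for all $\ell$. Since $\vartheta\ge1$,
\[
\|B_\ell z\|_2^2\le z^TA^T\Theta_\ell Az+\Phi(B_\ell^TB_\ell-A^T\Theta_\ell A)\le\vartheta^2\mn(\Theta_\ell)+\Phi(B_\ell^TB_\ell-A^T\Theta_\ell A)\le\vartheta^2\Opt^2 .
\]
Thus $\|B(x-\wh x)\|\le2\vartheta\Opt$. For $\wh w_{\rm ls}$, the same argument applies with $\vartheta=1$. Finally, if $b=\lceil\ln(4mL/\epsilon)\rceil$, then $3\vartheta^2\le24(1+\ln5)<64$ and $5^b\le5(4mL/\epsilon)^{\ln5}$. \qed

\subsection{Proof of Proposition \ref{pr:hard}}
For a nonzero subspace $V\subset\bR^p$ let $\Delta=\max_{0\ne v\in V}\|v\|_2/\|v\|_1\ge p^{-1/2}$. By \cite[Theorem 1.1]{Bh}, under the assumption of the proposition, $\Delta$ cannot be approximated in polynomial time within the factor $2^{\log^{1-\tau}p}$ for any $\tau>0$. We construct an instance with $n=p+p^3$ and
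\begin{equation}\label{val}
\mP_m=2\chi\sqrt p/\Delta,\qquad \chi=\chi_m .
\end{equation}
Since $\tau$ is arbitrary and $\mP_+[H]$ is efficiently computable, this will prove the proposition.

Padding with zeros, assume that $p$ is a power of 2, and index the coordinates by binary vectors $c$. Let $O_1,...,O_{p^2}$ be the orthogonal maps $e_c\mapsto(-1)^{c^Tc'}e_{c\oplus c''}$, one for each pair $(c',c'')$. Summing first over $c'$ and then over $c''$ gives
\begin{equation}\label{twirl}
{\sum}_jO_jvv^TO_j^T=p\|v\|_2^2I_p .
\end{equation}
Write $V={\rm Im}\,E$, where $E$ has full column rank and contains an identity matrix among its rows, so that $\|h\|_2\le\|Eh\|_1$. Fix an integer $\kappa\ge\chi\sqrt p$. The signal is $x=[u;v^1;...;v^{p^2}]$ with blocks in $\bR^p$, the target is $Bx=\kappa u$, and the observation has the blocks
\[
\omega^j=E^T(\kappa O_j^Tu+\eta v^j)+\xi^j,\qquad j\le p^2 .
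\]
For the box, $\Phi(aa^T)=\|a\|_1^2$. Hence $h=[h^1;...;h^{p^2}]$ satisfies (\ref{adm}) if and only if $\sum_j\|Eh^j\|_1\le1/\chi$. For such $h$ we have $A^Th=[\kappa\sum_jO_jEh^j;0]$, so $\|A^Th\|_2\le\kappa\Delta/\chi$.

The matrix $Q=(\chi/(\kappa\Delta))^2\Diag\{I_p,0\}$ belongs to $\cQ$. Using it in (\ref{Phi}), we see that the $\Phi$-term in (\ref{pplus}) is at least $p\chi^2/\Delta^2-\sum_j\upsilon_j$. This proves ``$\ge$'' in (\ref{val}).

Conversely, take $v\in V$ with $\|v\|_1=1/\chi$ and $\|v\|_2=\Delta/\chi$. For $j\le p^2$, let the $j$th column of $H$ have $Eh^j=v$ and all other blocks zero. Let the remaining $m-p^2$ columns be zero. With $\upsilon_j=\chi^2/(p\Delta^2)$, $j\le p^2$, identity (\ref{twirl}) gives $A^TH\Diag\{\upsilon\}H^TA=B^TB$, while $\sum_j\upsilon_j=p\chi^2/\Delta^2$. \qed

\section{Proofs for Section \ref{sec:mm}}
\subsection{Proof of Theorem \ref{th:minimax}(i)}
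\paragraph{1$^o$.} Fix $x$ and write $M=M[x]$. Then $\omega_{2k}-\omega_{2k-1}=Me_k+f_k$, where
\[
e_k=\eta_{2k}-\eta_{2k-1}\sim\SG(0,2I),\qquad 2\gamma^2I\preceq\bE e_ke_k^T\preceq2I,\qquad f_k=\xi_{2k}-\xi_{2k-1}\sim\SG(0,2\sigma^2I).
\]
Apply (\ref{cov}) with $\delta=\epsilon/4$ to $f_k/(\sqrt2\sigma)$, and to the projections of $e_k/\sqrt2$ onto the row space of $M$, whose dimension is at most $\min[q,m]$. If $C$ and $C_1\ge1$ are large enough, then with probability at least $1-\epsilon/2$
\[
\gamma^2MM^T\preceq N_1^{-1}{\sum}_kMe_ke_k^TM^T\preceq3MM^T,\qquad N_1^{-1}{\sum}_kf_kf_k^T\preceq\beta\sigma^2I .
\]
Since $(u\pm v)(u\pm v)^T\preceq2uu^T+2vv^T$, this implies $\gamma^2MM^T\preceq2S+2\beta\sigma^2I$ and $S\preceq6MM^T+2\beta\sigma^2I$. Hence
\begin{equation}\label{sand}
\Sigma[x]\preceq\wh\Sigma\preceq\Gamma^2\Sigma[x],\qquad \Gamma^2=12\beta/\gamma^2 .
\end{equation}
The right inequality gives $\Sigma[x]^{-1}\preceq\Gamma^2\wh\Sigma^{-1}$ as well, so $\cQ_{\wh\Sigma}\subset\Gamma^2\cQ_{\Sigma[x]}$. Thus $\mr(\wh\Sigma)\le\Gamma\,\mr(\Sigma[x])$.

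\paragraph{2$^o$.} Condition on the first $2N_1$ observations and assume (\ref{sand}). Then $MM^T\preceq\wh\Sigma$, or equivalently $M^T\wh\Sigma^{-1}M\preceq I_q$. These two inequalities say that $xx^T\in\cQ_{\wh\Sigma}$. The vector $\ov\zeta=\ov\omega-Ax$ is the mean of at least $N/3$ independent $\SG(0,2\Sigma[x])$ vectors, so $\ov\zeta\sim\SG(0,6\wh\Sigma/N)$. By (\ref{tail}), with conditional probability at least $1-\sqrt3Le^{-\lambda}\ge1-\epsilon/2$, for all $\ell$ we have
\[
\|B_\ell x-H_\ell^T\ov\omega\|_2\le\|(B_\ell-H_\ell^TA)x\|_2+\Big[\frac{18\lambda}N\Tr(H_\ell^T\wh\Sigma H_\ell)\Big]^{1/2}\le\sqrt{19\,\Psi_\ell(H_\ell,xx^T)}\le\sqrt{19}\,\mr(\wh\Sigma).
\]
By the choice of $\wh x$, the same bound holds for $\|B_\ell\wh x-H_\ell^T\ov\omega\|_2$. Therefore $\|\wh w_*-Bx\|\le2\sqrt{19}\,\mr(\wh\Sigma)\le9\mr(\wh\Sigma)$. \qed

\subsection{Proof of Theorem \ref{th:minimax}(ii)}
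Fix $x\in\cX$, put $\Sigma=\Sigma[x]$ and $\mr=\mr(\Sigma)$, and assume $\mr>0$. Call a vector $y$ {\em good} if $y\in\cX$ and $M[y]M[y]^T\preceq\Sigma/9$.

\paragraph{1$^o$.} We claim that for good $y$ and the signal $u=\half(x+y)$, some distribution in $\cG$ makes the observation $\cN(Au,\Sigma/9)$.

Let $F=[M[x+y],\sigma I_m]$. For every $h$, the triangle inequality gives
\[
\big|\,\|F^Th\|_2-\|\Sigma^{1/2}h\|_2\big|\le\|M[y]^Th\|_2\le\tfrac13\|\Sigma^{1/2}h\|_2 .
\]
Hence $\frac49\Sigma\preceq FF^T\preceq\frac{16}9\Sigma$, that is, $\frac14FF^T\preceq\frac49\Sigma\preceq FF^T$. Let $F^\dagger=F^T(FF^T)^{-1}$, so that $F^\dagger F$ is an orthogonal projector, and put
\[
\Xi=\tfrac49F^\dagger\Sigma(F^\dagger)^T+I-F^\dagger F .
\]
Then $\frac14I\preceq\Xi\preceq I$ and $F\Xi F^T=\frac49\Sigma$. Take $[\eta;\theta]\sim\cN(0,\Xi)$ and $\xi=\sigma\theta/2$. The distribution of $(\eta,\xi)$ is in $\cG$, and $M[u]\eta+\xi=\half F[\eta;\theta]\sim\cN(0,\Sigma/9)$, as claimed.

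\paragraph{2$^o$.} By the minimax theorem, there are $\ell$ and $Q\in\cQ_\Sigma$ with $\min_H\Psi_\ell(H,Q)=\mr^2$. Let $g\sim\cN(0,Q)$ and $y=g/(3\sqrt{3\lambda})$. Choose $t\in\cT$ with $T_k[Q]\preceq t_kI$ for all $k$. By (\ref{tail}) for ellitopes and by (\ref{mat}) for spectratopes, the relation $T_k[gg^T]\preceq3\lambda t_kI$ fails with probability at most $2d_ke^{-\lambda}$.

For $Z=\Sigma^{-1/2}M[g]$, the two constraints defining $\cQ_\Sigma$ read $\bE ZZ^T\preceq I_m$ and $\bE Z^TZ\preceq I_q$. By (\ref{mat}), $\|Z\|^2_{2,2}\le3\lambda$ fails with probability at most $(m+q)e^{-\lambda}$. So $y$ is good except with probability at most $2(D+m+q)e^{-\lambda}\le1/32$.

\paragraph{3$^o$.} Consider the Gaussian experiment in which $u=\half(x+y)\sim\cN(x/2,Q/(108\lambda))$ and, given $u$, the $\omega_k$ are independent $\cN(Au,\Sigma/9)$. The posterior distribution of $B_\ell u$ is Gaussian, and its mean is affine in the sample mean. Hence the trace of its covariance is
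\[
\min_H\Big\{\frac{\Tr\big((B_\ell-H^TA)Q(B_\ell-H^TA)^T\big)}{108\lambda}+\frac{\Tr(H^T\Sigma H)}{9N}\Big\}\ge\frac{\mr^2}{108\lambda}.
\]
Let $\wh w$ be any estimate and $\rho=\mr/(21\sqrt\lambda)$. Apply (\ref{PZ}) to $B_\ell u-R_\ell^{1/2}\wh w$, conditionally on the observations and on $\wh w$. Since $4\cdot108<21^2$, we get $\Prob\{\|\wh w-Bu\|>\rho\}\ge3/16$.

If $\Risk_\epsilon[\wh w|\half(x+\cX),\cG]$ were less than $\rho$, then by 1$^o$ and 2$^o$ the same probability would be at most $\epsilon+1/32<3/16$. This proves (ii). The last claim of the theorem follows from (i) and (ii), since $\half(x+\cX)\subset\cX$. \qed

\section{Proofs for Section \ref{sec:lim}}
In all the instances below, $\sigma=2^{-p^2}$. Asymptotic notation refers to $p\to\infty$ with $r$ fixed. Random variables are sampled with polynomially many digits, which changes probabilities by $o(1)$.

\subsection{A stably injective quadratic map which is hard to invert}
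Let $Z$ be an integer matrix with $p$ columns and at most $p$ rows, each of $\ell_1$-norm at most 6. Suppose that $Zz=0$ has exactly two solutions $\pm z$ in $\{\pm1\}^p$. Finding them in randomized polynomial time would imply NP\,=\,RP. Indeed, by \cite{VV} this is so for finding the satisfying assignment of a formula which has exactly one. To encode a formula built of negations and conjunctions, let a variable $z_0$ stand for ``true'', and let negation be the change of sign. For a conjunction with inputs $z_a,z_b$ and output $z_c$, add a variable $z_s$ and the equation $z_a+z_b=z_0+z_s+2z_c$, which determines $z_c$ and $z_s$. Finally, equate the output of the formula to $z_0$.

We lift this system to pairwise products. Liftings whose low-rank solutions can be decoded into Boolean ones are familiar in hardness of approximation, see, e.g., \cite{KS}. Let $d=p(p-1)/2$, and identify vectors $y\in\bR^d$ with symmetric $p\times p$ matrices with zero diagonal. For $x=[x_0;y]$ put $Y=x_0I_p+y$, and let $F(x)$ consist of the entries of $x_0ZY$ and of the numbers
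\[
Y_{ij}Y_{jk}-x_0Y_{ik},\qquad i\ne j,\ j\ne k\quad(i=k\hbox{ is allowed}).
\]
Write $F(x)=\cB(y,y)+x_0\cL y+x_0^2c$, with $\cB$ symmetric bilinear and $\cL$ linear. For $y_*=zz^T-I_p$ and $x_*=[1;y_*]$ we have $F(x_*)=0$.

\begin{lemma}\label{lem}
For all $s\in\bR$ and $v,\Delta\in\bR^d$ one has $|s|\,\|\Delta\|_\infty\le50\,\|\cB(v,\Delta)+s\cL\Delta\|_\infty$.
\end{lemma}
{\bf Proof.} By scaling and renumbering, assume $s=1$ and $\Delta_{12}=\|\Delta\|_\infty=1$. Let $\tau=\|\cB(v,\Delta)+\cL\Delta\|_\infty$ and $V=v/2$. The entries of $Z\Delta$ are at most $\tau$ in magnitude, and
\[
|V_{ij}\Delta_{jk}+V_{jk}\Delta_{ij}-\Delta_{ik}|\le\tau,\qquad i\ne j,\ j\ne k .
\]
The triple $(1,2,1)$ gives $|V_{12}|\le\tau/2$. Fix $k\ge3$ and put $a=\Delta_{1k}$, $b=\Delta_{2k}$. The triples $(1,2,k)$ and $(2,1,k)$ give $|V_{2k}-a|\le3\tau/2$ and $|V_{1k}-b|\le3\tau/2$. The triples $(1,k,2)$ and $(1,k,1)$ then give $|a^2+b^2-1|\le4\tau$ and $|2ab|\le4\tau$. Hence $\big||a\pm b|-1\big|\le8\tau$.

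So the sum and the difference of the first two columns of $\Delta$ are within $8\tau$, entrywise, of sign vectors $z^+$ and $z^-$. These begin with $(1,1)$ and $(-1,1)$, so $z^+\ne\pm z^-$, and one of the integer vectors $Zz^\pm$ is nonzero. Thus $1\le2\tau+6\cdot8\tau=50\tau$. \qed

\subsection{Proof of Theorem \ref{th:lim}(i)}\label{app:deg}
Let $x=[x_0;y]$, $Bx=y$, $q=d$, and
\begin{equation}\label{inst}
\omega=\big[x_0;\ \ y-x_0e;\ \ \cB(y,e)+\cL y+x_0c\big]+\xi,\qquad e=2Nd\,\eta .
\end{equation}

\paragraph{1$^o$. The minimax risk.} Use only the first observation. With probability $1-o(1)$ we have $\|\eta\|_\infty\le p$ and $\|\xi\|_\infty\le p\sigma$. Choose any $x'\in\cX$ and $\eta',\xi'$ which obey these bounds and reproduce $\omega$, and output $y'$. Let $\Delta=y-y'$, and let $\approx$ mean equality up to $\poly(p)\sigma$. The three blocks of (\ref{inst}) give
\[
x_0\approx x_0',\qquad \Delta\approx x_0(e-e'),\qquad \cB(\Delta,e)+\cB(y',e-e')+\cL\Delta\approx0 .
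\]
Multiplying the last relation by $x_0$, we get $\cB(x_0e+y',\Delta)+x_0\cL\Delta\approx0$. By Lemma \ref{lem}, $|x_0|\|\Delta\|_\infty\le\poly(p)\sigma$. The second relation gives $\|\Delta\|_\infty\le\poly(p)(|x_0|+\sigma)$. Since $\|\Delta\|_\infty\le2$, together they yield $\|\Delta\|^2_\infty\le\poly(p)\sigma\le4^{-p}$.

\paragraph{2$^o$. Hardness.} Put $\eta_*=y_*/(2Nd)$. For $x=x_*$, $\eta=\eta_*$ and $\xi=0$, the observation is $\omega_*=[1;0;0]$, which does not depend on $z$. Let $\eta$ equal $\eta_*$ with probability $1-1/(2N)$, and $-(2N-1)\eta_*$ otherwise. It has zero mean and $\|\eta\|_2\le1$, so it is $\SG(0,I)$ by Hoeffding's lemma. All $N$ observations equal $\omega_*$ with probability at least $1/2$. Hence an estimate with $\frac18$-risk at most $1/10$, applied to $(\omega_*,...,\omega_*)$, is within $1/10$ of $y_*$ with probability at least $3/4$. Rounding reveals $\pm z$.

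For $N=1$, mix this distribution with $\cN(0,I)$ with the weights $3/4$ and $1/4$. The mixture is in $\cP_{1/2}$ and produces $\omega_*$ with probability at least $3/8$, so the estimate succeeds with probability at least $2/3$. \qed

\subsection{Proof of Theorem \ref{th:lim}(ii)}
Keep $x$ and $B$, and let $R=10p\lceil\sqrt N\rceil$. Up to the noise $\xi$, the observation consists of
\[
x_0;\qquad ZY;\qquad y+Rx_0\eta';\qquad \big(Y_{ij}\eta^1_{ijk}+x_0\eta^2_{ijk},\ \ Y_{jk}\eta^1_{ijk}-Y_{ik}\eta^2_{ijk}\big),\quad i\ne j,\ j\ne k,
\]
where $\eta'\in\bR^d$ and the scalars $\eta^1_{ijk},\eta^2_{ijk}$ make up $\eta$. The covariance within a pair is $Y_{ij}Y_{jk}-x_0Y_{ik}$.

\paragraph{1$^o$. The minimax risk.} Form the sample means of the first three blocks and of the products within the pairs. By Gaussian and Bernstein tail bounds, with probability at least $7/8$ they give $x_0$, $F(x)$ and $y$ with $\|\cdot\|_\infty$-errors at most
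\[
p\sigma,\qquad C\sqrt{\ln (p)/N},\qquad Cp\sqrt{\ln p}\,(|x_0|+\sigma),
\]
respectively. Choose any $x'\in\cX$ for which the same three statements hold, output $y'$, and let $\Delta=y-y'$. We have $F(x)-F(x')=\cB(y+y',\Delta)+x_0\cL\Delta+O(p\sigma)$, so Lemma \ref{lem} gives $|x_0|\|\Delta\|_\infty\le C\sqrt{\ln (p)/N}$. Also, $\|\Delta\|_\infty\le Cp\sqrt{\ln p}\,(|x_0|+p\sigma)$. Therefore $\|\Delta\|_\infty^2\le CN^{-1/2}p\ln p$, which is at most $N^{-2/5}$ for $r\ge12$ and large $p$.

\paragraph{2$^o$. Hardness.} At $x=x_*$, the first two blocks are $1$ and $0$, and the pairs are independent $\cN(0,2I_2)$. Deleting $y_*$ from the third block changes the distribution of the whole sample by at most $\sqrt{Nd}/(2R)\le1/20$ in total variation. The resulting sample can be generated without knowing $z$. Applied to it, an estimate with $\frac18$-risk at most $1/10$ reveals $\pm z$ with probability at least $7/8-1/20$. \qed

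\subsection{Proof of Theorem \ref{th:lim}(iii)}
Let $i$ run from 1 to $20p$. The signal consists of the scalars $x_0,t_i$ and the vectors $u_i\in\bR^{N-1}$, and $Bx=t$. The perturbation consists of $\eta'\in\bR^{20p}$, the scalars $\eta'',a_i,b_i$, and the vectors $g_i\in\bR^{N-1}$. Up to the noise $\xi$, we observe
\[
x_0;\qquad t+2^px_0\eta';\qquad {\sum}_it_i+2^{-22p}x_0\eta'';
\]
and, for each $i$, the vector $x_0g_i$ and the three coefficients of the polynomial
\[
\pi_i(\theta)=(x_0\theta-t_i)(a_i\theta+b_i)+2^pu_i^Tg_i .
\]
This is an instance of (\ref{obs}) with $m,n,q=O(pN)$. The idea is that $N$ observations leave two candidates for each $t_i$, and choosing among them is a subset sum problem.

A second index $k$ refers to the $k$th observation. Let $G_i=[g_{i1},...,g_{iN}]$, let $c_i$ be a unit vector in its kernel ($c_i=1$ if $N=1$), and put $\ov a_i=\sum_kc_{ik}a_{ik}$, $\ov b_i=\sum_kc_{ik}b_{ik}$. Under any distribution from $\cG$, each coordinate of $\eta$ is Gaussian with variance at least $1/4$ conditionally on the other coordinates. Hence, with probability $1-o(1)$:
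\begin{quote}
$(*)$ all entries of $\eta_k$ and $\xi_k/\sigma$ are at most $p$ in magnitude, and all $|\ov a_i|$ and all $N-1$ singular values of each $G_i$ are at least $2^{-p/2}$.
\end{quote}
For the singular values, note that a given row of $G_i$ is within $N2^{-p/2}$ of the span of the other rows with probability $O(N2^{-p/2})$.

\paragraph{1$^o$. The minimax risk.} If the observed value of $|x_0|$ is at most $2^{-3p}$, output the second block. Under $(*)$, its error is less than $2^{-p}$. Otherwise, consider the polynomial
\[
{\sum}_kc_{ik}\pi_{ik}(\theta)=(x_0\theta-t_i)(\ov a_i\theta+\ov b_i).
\]
Under $(*)$, the observations determine $\pm c_i$, and thus this polynomial up to sign, to within $2^{O(p)}\sigma$. Its leading coefficient is at least $2^{-4p}$ in magnitude. So they determine the unordered pair of roots $\{t_i/x_0,-\ov b_i/\ov a_i\}$ to within $2^{O(p)}\sqrt\sigma$. The third block gives $\sum_it_i/x_0$ to within $2p\,2^{-22p}$.

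Select one root from each pair so that the sum is within $2^{-21p}$ of this value. The correct selection qualifies. A selection which is wrong exactly on a set $I\ne\emptyset$ can qualify only if
\[
\Big|{\sum}_{i\in I}\big(t_i/x_0+\ov b_i/\ov a_i\big)\Big|\le2^{1-21p}.
\]
Fix $j\in I$ and condition on all perturbations except $b_{j1},...,b_{jN}$. Then $\ov b_j$ is Gaussian with variance at least $1/4$. So the event has probability at most $C2^{-21p}\bE|\ov a_j|\le C\sqrt N2^{-21p}$. There are fewer than $2^{20p}$ sets $I$. Thus, with probability $1-o(1)$, only the correct selection qualifies, and multiplying it by the observed $x_0$ recovers $t$ to within $2^{-p}$.

\paragraph{2$^o$. A random signal.} Let $x_0=1$, and let the $t_i$ and $u_i$ be independent and uniform on $[-\half,\half]$ and $[-1,1]^{N-1}$. Let $\xi=0$, let $\eta',\eta'',a_i,b'_i,g_i$ have independent $\cN(0,9/16)$ entries, and put $b_i=b_i'+t_ia_i$. For each signal, the covariance of $\eta$ has its spectrum in $[0.34,0.93]$, so this distribution is in $\cG$. Now
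\[
\pi_i(\theta)=a_i\theta^2+b_i'\theta+w_i,\qquad w_i=2^pu_i^Tg_i-a_it_i^2-b_i't_i .
\]
Put $s_i=-\sum_kc_{ik}b'_{ik}/\ov a_i$ and $d_i=2t_i-s_i$. Splitting $[w_{i1};...;w_{iN}]$ along $c_i$ and its orthogonal complement gives
\[
[w_{i1};...;w_{iN}]=2^pG_i^T(u_i+u_i')-\tfrac14\ov a_i(d_i^2-s_i^2)\,c_i ,
\]
where $u_i'$ does not depend on $u_i$, and $\|u_i'\|_2\le2^{-p/3}$ under $(*)$. Delete the shifts $u_i'$, and delete $t$ from the second block. This changes the joint distribution of $t$ and the sample by $o(1)$ in total variation. Afterwards, the sample depends on $t$ only through the $|d_i|$ and through the term $\sum_it_i=\half\sum_i(s_i+d_i)$ in the third block.

\paragraph{3$^o$. Hardness.} Call $i$ {\em special} if $|s_i|\le\half$ and $\frac14\le|d_i|\le\half$. The $s_i$ are independent standard Cauchy variables. Given all $a_{ik},b_{ik}',g_{ik}$, the $d_i$ are independent and uniform on $[-1-s_i,1-s_i]$. So the indices are special independently, with probability $\frac1{2\pi}\arctan\half>0.07$. With probability $1-o(1)$ there are at least $p$ special indices, and we renumber the first $p$ of them as $1,...,p$. Conditionally on the set of special indices and on all the other variables, $d_1,...,d_p$ are independent and uniform on $\pm[\frac14,\half]$.

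Given an instance of (SS), we may therefore replace them, without changing the distribution, with
\[
d_i=\tfrac14\varepsilon_i\big(1+2^{-23p}(n_i+\upsilon_i)\big),\qquad i\le p,
\]
where the $\upsilon_i$ are independent and uniform on $[0,1]$. We know all $|d_i|$. Try each of the $p+1$ possible values of $\sum_i\varepsilon_i$. For the right one, we know $\sum_id_i$ to within $p2^{-23p}$. Because of the noise in the third block, this error costs only $O(p\sqrt N2^{-p})$ in total variation. Hence we can generate the sample without knowing $\varepsilon$.

If an efficient estimate $\wh t$ has $\frac18$-risk at most $1/10$, then $\varepsilon_i={\rm sign}(2\wh t_i-s_i)$ for all $i\le p$ with probability at least $7/8-o(1)$. The right trial is recognized by checking $\sum_i\varepsilon_in_i$, since the solution is unique with probability $1-o(1)$. This contradicts (SS). \qed

\section{Proofs for Section \ref{sec:bnd}}
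\subsection{Proof of Theorem \ref{th:bnd}}
It suffices to check that $\cW$ is bounded, and that (\ref{nbnd}) has properties (a) and (b) of Section \ref{app:rand}.

\paragraph{1$^o$.} We claim that
\begin{equation}\label{prod}
\Tr\big(W(S\otimes T)\big)\le\Phi_\cU(S)\,\Phi(T)\qquad\forall\,(W\in\cW,\ S\succeq0,\ T\succeq0).
\end{equation}
Let $\Upsilon_i$ and $\Lambda_k$ be optimal in the dual representations (\ref{Phi}) of $\Phi_\cU(S)$ and $\Phi(T)$. Then $S\otimes T\preceq\sum_{i,k}S_i^*[\Upsilon_i]\otimes T_k^*[\Lambda_k]$, so the left-hand side of (\ref{prod}) is at most
\[
\sum_{i,k}\Tr\big((S_i\otimes T_k)[W](\Upsilon_i\otimes\Lambda_k)\big)\le\sum_i\Tr\Upsilon_i\sum_kt^i_k\Tr\Lambda_k\le\Phi(T)\sum_is_i\Tr\Upsilon_i\le\Phi(T)\,\Phi_\cU(S).
\]
Taking $S=I_q$ and $T=I_n$ shows that $\cW$ is bounded.

\paragraph{2$^o$.} Let $\eta\in\cU$ and $x\in\cX$, as certified by $s\in\cS$ and $t\in\cT$. Then $\eta\eta^T\otimes xx^T\in\cW$, with $t^i=s_it$. Hence
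\[
\zeta^T\Theta\zeta\le2\xi^T\Theta\xi+2\max_{W\in\cW}\Tr(\ov A^T\Theta\ov AW),
\]
and (a) follows from (\ref{tail}).

\paragraph{3$^o$.} Let $h,S,T$ satisfy (\ref{admb}). Then $P:=\cA[h]=S^{1/2}\Delta T^{1/2}$ with $\|\Delta\|_{2,2}\le1$. Given $W\in\cW$, write $W_{\alpha i,\alpha'j}=\sum_\iota Z^\iota_{\alpha i}Z^\iota_{\alpha'j}$ with $Z^\iota\in\bR^{q\times n}$. The blocks of $W$ are symmetric, so $W_{\alpha i,\alpha'j}=W_{\alpha j,\alpha'i}$, and
\begin{align*}
h^T\ov AW\ov A^Th&=\sum_{\alpha,\alpha',i,j}P_{\alpha i}P_{\alpha'j}W_{\alpha j,\alpha'i}=\sum_\iota\Tr\big([P(Z^\iota)^T]^2\big)=\sum_\iota\Tr\big([\Delta T^{1/2}(Z^\iota)^TS^{1/2}]^2\big)\\
&\le\sum_\iota\|S^{1/2}Z^\iota T^{1/2}\|_\Fro^2=\Tr\big(W(S\otimes T)\big)\le\Phi_\cU(S)\Phi(T)\le\tfrac14 .
\end{align*}
Thus $\mn(hh^T)\le6\ln(4L/\epsilon)\chi_J^{-2}+\half\le2$, which gives (b). \qed

\subsection{Proof of Proposition \ref{pr:bnd}}
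Use the instances (\ref{inst}) with $N=1$. Step 1$^o$ of Section \ref{app:deg} applies to every $\eta$ in the unit ball, and bounds the minimax risk by $2^{-p}$. Since $\eta_*\in\cU$, an estimate with $\frac18$-risk at most $1/10$, applied to $\omega_*=[1;0;0]$, reveals $\pm z$ with probability at least $7/8$. \qed

\end{document}
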